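\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\dl}{\underline{\delta}}
\newcommand{\du}{\overline{\delta}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{On the logarithmic density of $A+B$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,B$ be sets of positive integers and let $\dl$ be the lower logarithmic density. Ackelsberg and Richter asked for an analogue of Kneser's theorem describing the pairs with $\Delta=\dl(A)+\dl(B)-\dl(A+B)>0$. Applying Kneser's inequality on the fibres of a compact group, we prove that such a pair is critical modulo some $q$, and that $A+B$ coincides exactly with $A+B+q\Z$ on a union of intervals $[y,(1+\eta)y]$ of upper logarithmic density at least $q(\Delta-\eps)$. Here $\eta>0$ depends only on $\eps$, and the constant $q$ is best possible. We also give a necessary and sufficient condition for $A+B$ to be smaller than $A$ and $B$ together at a positive proportion of scales.
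\end{abstract}

\section{Introduction}
Let $A$ and $B$ be non-empty sets of positive integers, and write $A_q,B_q$ for their images in $\Z/q\Z$. For the usual notions of density, the density of $A+B$ tends to be at least the sum of the densities of $A$ and $B$, and a natural problem is to describe the exceptions.

For the Schnirelmann density the basic result is Mann's theorem \cite{Mann}. In \cite{Kn53} Kneser treated the lower asymptotic density: for an exceptional pair there is $q$ such that $|A_q+B_q|=|A_q|+|B_q|-1$ and $A+B$ contains all large elements of $A+B+q\Z$. The upper asymptotic density was studied in \cite{Jin}, the upper Banach density in \cite{BJ,Gr13}, and ergodic versions in \cite{BF}. Recently Griesmer \cite[Theorem 2.7]{Gr26} obtained information on the exceptions for an arbitrary invariant mean.

We deal with the logarithmic density. Put
\[
\ell_N(A)=\frac1{\log N}\sum_{n\in A,\ n\le N}\frac1n,\quad
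\dl(A)=\liminf_{N\to\infty}\ell_N(A),\quad
\du(A)=\limsup_{N\to\infty}\ell_N(A).
\]
Ackelsberg and Richter \cite[Question 16.1]{AR}, who also discuss Griesmer's result, asked for a Kneser theorem for $\dl$, that is, for a classification of the pairs whose \emph{deficiency}
\[
\Delta(A,B)=\dl(A)+\dl(B)-\dl(A+B)
\]
is positive.

Kneser's conclusion fails here. If $A=B$ is the set of integers in $\bigcup_{j\ge0}[100^j,3\cdot100^j]$, then $A+B\subset\bigcup_{j\ge0}[100^j,6\cdot100^j]$, so
\[
\Delta(A,B)\ge\frac{\log 9-\log 6}{\log 100}>0,
\]
while $A+B$ is far from periodic. In this example the deficiency is created on intervals, of length proportional to their position, which $A+B$ fills completely. We show that, after allowing for congruences, this is the only source of deficiency.

\begin{definition}
Non-empty subsets $X,Y$ of a finite abelian group form a \emph{critical pair} if $X+Y$ has trivial stabilizer and $|X+Y|=|X|+|Y|-1$. We call $(A,B)$ a \emph{Kneser pair of modulus $q$} if
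\begin{itemize}
\item[(K1)] $A_q,B_q$ form a critical pair in $\Z/q\Z$, and
\item[(K2)] the set $P=A+B+q\Z$ satisfies $P\cap I\subset A+B$ for arbitrarily long intervals $I$.
\end{itemize}
In this case $W_\eta$ denotes the union of all intervals $[y,(1+\eta)y]$, $y\ge1$, on which $A+B$ coincides with $P$.
\end{definition}

The modulus is unique. Indeed, by (K2) the set $P$ is the smallest periodic set containing $A+B$, and by (K1) its least period is $q$.

\begin{theorem}\label{main}
For every $\eps>0$ there exists $\eta>0$ with the following property. If $A,B$ are non-empty sets of positive integers and $\Delta(A,B)>0$, then $(A,B)$ is a Kneser pair, and its modulus $q$ satisfies
\[
\du(W_\eta)\ge q\,\bigl(\Delta(A,B)-\eps\bigr).
\]
\end{theorem}

The existence of $q$ is a conclusion of the kind found in \cite{BJ,Gr13,Gr26}, and we do not claim it as new. The new part is the exact agreement of $A+B$ with $P$ on intervals of proportional length, with $\eta$ independent of the sets and with the optimal bound for their density. By the example above, intervals of unbounded ratio cannot be expected.

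In Section \ref{sec:reduction} we reduce Theorem \ref{main} to a local statement, which says that at most scales there is essentially no deficiency outside $W_\eta$. Section \ref{sec:compact} recalls Kneser's theorem for compact groups, and in Section \ref{sec:fibres} we apply it fibre by fibre. In Section \ref{sec:points} we describe the points of deficiency, and in Section \ref{sec:scales} we finish the proof by averaging over scales. Section \ref{sec:criterion} contains the criterion for local deficiency and examples showing that the description is tight.

\section{Reduction to a local inequality}\label{sec:reduction}
Put $\kappa=\kappa(A,B)=1/q$ for a Kneser pair of modulus $q$. For all other pairs put $\kappa=0$ and $P=A+B$, and define $W_\eta$ as before. Below, $|E|$ is the number of integers in $E$, and the logarithmic measure on $[1,\infty)$ is $dx/x$.

\begin{theorem}\label{local}
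For every $\eps>0$ there exist $\eta>0$ and $R>1$ such that the following holds for all non-empty $A,B$ and all $M\ge M_0(A,B,\eps)$. For every $x\in[M,RM]$ outside a set of logarithmic measure at most $\eps\log R$, and for every interval $I\subset[1,x]$,
\begin{equation}\label{eq:local}
|(A+B)\cap I|\ge|A\cap I|+|B\cap I|-\kappa\,|W_\eta\cap I|-\eps x .
\end{equation}
\end{theorem}

\begin{proof}[Deduction of Theorem \ref{main}]
For any set $E$, partial summation gives
\[
\ell_N(E)=\frac1{\log N}\int_1^N\frac{|E\cap[1,x]|}{x}\,\frac{dx}x+o(1).
\]
Cover $[M_0,N]$ by the intervals $[M_0R^i,M_0R^{i+1}]$. The exceptional $x\le N$ have logarithmic measure at most $\eps\log N+O(1)$. For them we use $|A\cap[1,x]|+|B\cap[1,x]|\le2x$, and for the others we use \eqref{eq:local} with $I=[1,x]$. This yields
\begin{equation}\label{eq:allN}
\ell_N(A+B)\ge\ell_N(A)+\ell_N(B)-\kappa\,\ell_N(W_\eta)-3\eps-o(1).
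\end{equation}
Let $N$ run over a sequence with $\ell_N(A+B)\to\dl(A+B)$. We get $\kappa\,\du(W_\eta)\ge\Delta(A,B)-3\eps$. As $\eps$ is arbitrary, $\Delta(A,B)>0$ forces $\kappa>0$. It remains to replace $\eps$ by $\eps/3$.
\end{proof}

\section{Sums in a compact abelian group}\label{sec:compact}
We use the following theorem of Kneser \cite{Kn56}.

\begin{lemma}\label{lm:kneser}
Let $K$ be a compact abelian group with Haar probability measure $m$. If $U,V\subset K$ are $\sigma$-compact sets of positive measure and $m(U+V)<m(U)+m(V)$, then the stabilizer $H$ of $U+V$ is an open subgroup, and
\[
m(U+V)=m(U+H)+m(V+H)-m(H).
\]
\end{lemma}

In particular, if $X,Y$ are non-empty subsets of a finite abelian group and $X+Y$ has trivial stabilizer, then $|X+Y|\ge|X|+|Y|-1$. Hence a critical pair cannot be enlarged without enlarging its sum:
\begin{equation}\label{eq:maximal}
X,Y\text{ critical},\ y\notin Y\quad\Longrightarrow\quad X+y\not\subset X+Y .
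\end{equation}
We need a version of Lemma \ref{lm:kneser} which ignores null sets. The passage to density points in its proof is standard.

\begin{lemma}\label{lm:ae}
Let $K$ be compact, abelian and metrizable. Let $f,g,h\colon K\to[0,1]$ be Borel functions such that $\int f>0$, $\int g>0$, $\int h<\int f+\int g$ and
\[
\iint f(u)g(v)\bigl(1-h(u+v)\bigr)\,dm(u)\,dm(v)=0 .
\]
Then there is an open subgroup $H$ with the following property. The sets $X,Y\subset K/H$ of cosets on which $f$, respectively $g$, has positive integral form a critical pair, and $h=1$ a.e.\ on every coset from $X+Y$.
\end{lemma}

\begin{proof}
Let $U_0=\{f>0\}$ and $V_0=\{g>0\}$. Then $h=1$ a.e.\ on the set $\{1_{U_0}*1_{V_0}>0\}$. Take a shrinking base $O_n$ of symmetric neighbourhoods of $0$. The averages of $1_{U_0}$ and $1_{V_0}$ over translates of $O_n$ converge to these functions in $L^1$, hence a.e.\ along a subsequence. Choose $\sigma$-compact sets $U\subset U_0$ and $V\subset V_0$ of full measure, at whose points the respective averages tend to $1$ along this subsequence.

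If $u\in U$ and $v\in V$, then for a suitable $n$ more than half of the $w\in O_n$ satisfy $u+w\in U_0$, and more than half satisfy $v-w\in V_0$. Thus $1_{U_0}*1_{V_0}(u+v)>0$. So $h=1$ a.e.\ on $U+V$, and
\[
m(U+V)\le\int h<\int f+\int g\le m(U)+m(V).
\]
Let $H$ be given by Lemma \ref{lm:kneser}. It contains $O_n$ for large $n$, so a coset of $H$ which meets $U$ or $V$ meets it in positive measure. Therefore $X$ and $Y$ are the images of $U$ and $V$, and the claim follows.
\end{proof}

\section{Kneser's inequality on fibres}\label{sec:fibres}
For a set $E$ of positive integers and $x\ge1$, define $E^x(t)=1_E(\lceil xt\rceil)$ for $t\in(0,1)$. Let $A_k,B_k$ be sequences of sets (the index $k$ never denotes a modulus), let $C_k=A_k+B_k$, and let $x_k\to\infty$. Suppose that for all $q\ge1$ and $r\in\Z/q\Z$ there is a weak-$*$ limit
\[
a_{q,r}=\lim_k\,\bigl(A_k\cap(r+q\Z)\bigr)^{x_k}\quad\text{in }L^\infty(0,1),
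\]
and that the analogous limits $b_{q,r}$ for $B_k$ and $c_{q,r}$ for $C_k$ exist. For $q=1$ we write simply $a,b,c$. Almost everywhere we have
\begin{equation}\label{eq:trivial}
0\le a_{q,r}\le 1/q,\qquad \sum_r a_{q,r}=a,
\end{equation}
and the same holds for $b$ and $c$.

\begin{lemma}\label{lm:fibre}
For almost every pair $(t,s)$ with $t,s>0$ and $t+s<1$ the following holds. If $a(t)>0$, $b(s)>0$ and $c(t+s)<a(t)+b(s)$, then there is $q$ such that
\[
X=\{r: a_{q,r}(t)>0\},\qquad Y=\{r: b_{q,r}(s)>0\}
\]
form a critical pair in $\Z/q\Z$, and $c_{q,r}(t+s)=1/q$ for all $r\in X+Y$.
\end{lemma}

We model the sets on a compact group fibred over the circle, as in the limit theory of \cite{Sz}. Using a sumset inequality on each fibre follows the method of \cite{EGM}, where the arithmetic regularity lemma provides the model.

\begin{proof}
Choose integers $L_k$ such that $L_k/x_k\to3$ and every fixed integer divides $L_k$ for large $k$. View
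\[
A_k'=A_k\cap[1,x_k],\qquad B_k'=B_k\cap[1,x_k],\qquad C_k'=C_k\cap[1,2x_k]
\]
as subsets of $\Z/L_k\Z$, so that $A_k'+B_k'\subset C_k'$. Fix a non-principal ultrafilter $\U$, and let $\Gamma^*$ be the ultraproduct of the groups $\Z/L_k\Z$. For a sequence of sets $E=(E_k)$, $E_k\subset\Z/L_k\Z$, and for $\xi=(\xi_k)\in\Gamma^*$, put
\[
\widehat E_k(\xi_k)=\frac1{L_k}\sum_{n\in E_k}e^{-2\pi i n\xi_k/L_k},\qquad
\widehat E(\xi)=\lim_\U\widehat E_k(\xi_k).
\]
By Parseval's identity $\sum_\xi|\widehat{A'}(\xi)|^2\le1$. Let $\Gamma\subset\Gamma^*$ be the subgroup generated by the support of $\widehat{A'}$, the constant sequence $\mathbf 1$, and the elements $\xi^{(q)}=(L_k/q)_k$, $q\ge1$. It is countable, so its dual group $G$ is compact and metrizable.

For any $E$, the function $\widehat E$ is positive definite on $\Gamma$. So is the corresponding function for the complements of the $E_k$, and the two add up to the indicator of $0$. By Bochner's theorem there is a Borel function $f_E\colon G\to[0,1]$ with Fourier coefficients $\widehat E$, and the complements give $1-f_E$. We write $f,g,h$ for $f_{A'},f_{B'},f_{C'}$.

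We claim that
\begin{equation}\label{eq:zero}
\iint f(u)g(v)\bigl(1-h(u+v)\bigr)\,du\,dv=0 .
\end{equation}
Let $E_k$ be the complement of $C_k'$. The left side of \eqref{eq:zero} equals $\sum_{\xi\in\Gamma}\widehat{A'}\,\widehat{B'}\,\overline{\widehat E}$. The same sum over $\Z/L_k\Z$ vanishes for each $k$, because $A_k'+B_k'$ misses $E_k$. Fix $\lambda>0$. At most $\lambda^{-2}$ frequencies satisfy $|\widehat{A_k'}|>\lambda$. Along $\U$ they define finitely many distinct elements of $\Gamma$, and $|\widehat{A'}|\le\lambda$ at all other elements of $\Gamma$. The contributions of the large frequencies to the two sums agree in the limit. By Cauchy--Schwarz the remaining terms contribute at most $\lambda$ to each sum. Letting $\lambda\to0$ proves \eqref{eq:zero}.

The characters $\mathbf1$ and $\xi^{(q)}$ give surjective homomorphisms $\tau\colon G\to\mathbb R/\Z$ and $\pi_q\colon G\to\Z/q\Z$. Let $K=\ker\tau$. Its dual group is $\Gamma/\Z\mathbf1$. Suppose that $n\xi=j\mathbf1$ with $n\ge1$. Since $n\mid L_k$ for large $k$, we get $n\mid j$, and $\xi-(j/n)\mathbf1$ is a multiple of $\xi^{(n)}$. Moreover, $\xi^{(q)}$ has order exactly $q$ modulo $\Z\mathbf1$. So the torsion subgroup of $\Gamma/\Z\mathbf1$ is a copy of $\mathbb Q/\Z$, and each of its finite subgroups is generated by some $\xi^{(q)}$. By duality, the open subgroups of $K$ are exactly the groups $K\cap\ker\pi_q$, and $\pi_q$ maps $K$ onto $\Z/q\Z$.

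Let $G_t=\tau^{-1}(t/3)$, and let $m_t$ be the translate to $G_t$ of the Haar probability measure of $K$. For a continuous function $\varphi$ on $\mathbb R/\Z$ supported in $(0,1/3)$ we have
\[
\int_{\pi_q^{-1}(r)}f\cdot(\varphi\circ\tau)
=\lim_\U\frac1{L_k}\sum_{\substack{n\in A_k'\\ n\equiv r\ (q)}}\varphi(n/L_k)
=\frac13\int_0^1a_{q,r}(t)\varphi(t/3)\,dt .
\]
Here the first equality holds for trigonometric polynomials by the definition of $f$, and extends by uniform approximation. Consequently, for a.e.\ $t\in(0,1)$ and all $q,r$,
\[
\int_{G_t\cap\pi_q^{-1}(r)}f\,dm_t=a_{q,r}(t).
\]
In the same way $g$ gives $b_{q,r}$ and $h$ gives $c_{q,r}$.

By \eqref{eq:zero} and Fubini's theorem, for a.e.\ $(t,s)$ the integrand of \eqref{eq:zero} has zero integral over $G_t\times G_s$. Choose $u_0\in G_t$ and $v_0\in G_s$, and apply Lemma \ref{lm:ae} to the functions $f(u_0+\cdot)$, $g(v_0+\cdot)$, $h(u_0+v_0+\cdot)$ on $K$. Their integrals are $a(t)$, $b(s)$, $c(t+s)$. The resulting subgroup is $K\cap\ker\pi_q$ for some $q$. Translating the resulting critical pair by $\pi_q(u_0)$ and $\pi_q(v_0)$ gives the assertion.
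\end{proof}

\section{Points of deficiency}\label{sec:points}
Lemma \ref{lm:fibre} compares densities at three different points and says nothing about individual integers. We now remove both defects.

For a pair $(A,B)$ and $x\ge1$ define the \emph{profile}
\[
\omega(A,B,x)=\bigl(A^x,\ B^x,\ (A+B)^x,\ d^x\bigr).
\]
Here $d^x(t)$, $t\in[0,1]$, is the minimum of $1$ and the distance from $t$ to the set $\{n/x: n\ge1,\ n\in P\setminus(A+B)\}$. Profiles lie in a compact metrizable space $\Omega$. It is the product of three copies of the set of measurable functions $(0,1)\to[0,1]$, with the weak-$*$ topology, and the set of $1$-Lipschitz functions $[0,1]\to[0,1]$, with the uniform topology.

Let $T(A,B,q)$ be the least positive integer $T$ with the following two properties.
\begin{itemize}
\item Every residue class modulo $q$ which meets $A$ meets $A\cap[1,T]$, and likewise for $B$.
\item If (K2) fails for $q$, then no interval $I$ of length $T$ satisfies $(A+B+q\Z)\cap I\subset A+B$.
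\end{itemize}

\begin{lemma}\label{lm:points}
Let $x_k\to\infty$, and let $T(A_k,B_k,q)=o(x_k)$ for every fixed $q$. Suppose that $\omega(A_k,B_k,x_k)\to(a,b,c,d)$, and that
\begin{equation}\label{eq:recurrent}
\esssup_{(0,\sigma)}b=\esssup_{(0,1)}b=:\beta\qquad\text{for all }\sigma\in(0,1).
\end{equation}
Then for almost every $t$ with $c(t)<a(t)+b(t)$ we have $d(t)>0$, and there is $q$ such that
\begin{itemize}
\item[(i)] for infinitely many $k$, the pair $(A_k,B_k)$ is a Kneser pair of modulus $q$ whose periodic set $P$ has density $c(t)$;
\item[(ii)] $a(t)+b(t)\le c(t)+1/q$.
\end{itemize}
\end{lemma}

\begin{proof}
Pass to a subsequence along which all the limits $a_{q,r},b_{q,r},c_{q,r}$ exist, and for each $q$ the images of $A_k$ and $B_k$ modulo $q$ are eventually constant. Denote these images by $\bar A_q$ and $\bar B_q$. Each class in $\bar B_q$ contains an element of $B_k$ of size $o(x_k)$, and similarly for $\bar A_q$. Shifting by these elements gives, almost everywhere,
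\begin{equation}\label{eq:shift}
c_{q,r+y}\ge a_{q,r}\quad(y\in\bar B_q),\qquad
c_{q,r+z}\ge b_{q,r}\quad(z\in\bar A_q).
\end{equation}
Also $a_{q,r}$, $b_{q,r}$, $c_{q,r}$ vanish a.e.\ for $r$ outside $\bar A_q$, $\bar B_q$, $\bar A_q+\bar B_q$ respectively.

By \eqref{eq:recurrent} and Fubini's theorem we can choose $s_j\to0$ with $b(s_j)\to\beta$ in such a way that each $s_j$ is a Lebesgue point of $b$, the relations above and \eqref{eq:trivial} hold at $s_j$, and Lemma \ref{lm:fibre} holds at $(t,s_j)$ for a.e.\ $t<1-s_j$. Translation is continuous in $L^1$. So after passing to a subsequence of $(s_j)$ we may assume that for a.e.\ $t$
\begin{equation}\label{eq:transl}
c_{q,r}(t+s_j)\to c_{q,r}(t)\ \text{ for all }q,r,\qquad
1_{\{d>0\}}(t+s_j)\to1_{\{d>0\}}(t).
\end{equation}

Fix a Lebesgue point $t$ of $a$ which avoids all the null sets mentioned so far, with $b(t)\le\beta$ and $\gamma:=a(t)+b(t)-c(t)>0$. By \eqref{eq:shift} with $q=1$, both $a(t)$ and $b(t)$ are positive. For large $j$ we have $b(s_j)>0$ and
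\[
c(t+s_j)<a(t)+b(s_j)-\gamma/2 .
\]
Lemma \ref{lm:fibre} then gives a modulus $q$ and a critical pair $X,Y$, depending on $j$. By \eqref{eq:trivial},
\[
c(t+s_j)\ge\frac{|X|+|Y|-1}q\ge a(t)+b(s_j)-\frac1q,
\]
so $q<2/\gamma$. We keep only an infinite set of $j$ for which $q,X,Y$ are the same. Then $X\subset\bar A_q$ and $Y\subset\bar B_q$. Letting $j\to\infty$ we obtain
\begin{equation}\label{eq:full}
c_{q,r}(t)=1/q\quad(r\in X+Y),\qquad a(t)\le|X|/q,\qquad b(t)\le\beta\le|Y|/q .
\end{equation}

We show that $Y=\bar B_q$. Suppose that $y\in\bar B_q\setminus Y$. By \eqref{eq:maximal} there is $z\in X$ with $z+y\notin X+Y$. By \eqref{eq:shift} and \eqref{eq:trivial},
\[
c_{q,z+y}(t)\ge a_{q,z}(t)\ge a(t)-\frac{|X|-1}q .
\]
Adding the classes from $X+Y$ and using \eqref{eq:full}, we get $c(t)\ge a(t)+|Y|/q\ge a(t)+b(t)$, a contradiction.

Next we show that $X=\bar A_q$. Suppose that $z\in\bar A_q\setminus X$, and choose $y\in Y$ with $z+y\notin X+Y$. Since $Y=\bar B_q$, we have
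\[
c_{q,z+y}(t)\ge b_{q,y}(t)\ge b(t)-\frac{|Y|-1}q .
\]
Hence $c(t)\ge|X|/q+b(t)\ge a(t)+b(t)$, again a contradiction.

Thus (K1) holds for all large $k$. Moreover $c(t)=\rho$, where $\rho=|X+Y|/q$, and (ii) follows from \eqref{eq:full}.

It remains to prove (K2) and $d(t)>0$. Let $s=s_j$ with $j$ so large that $a(t)+b(s)>\rho+3\theta$, where $\theta=\gamma/4$. Choose a small $w>0$ such that the averages of $a$ over $[t-w,t+w]$ and of $b$ over $[s-w,s+w]$ add up to more than $\rho+3\theta$. Write $x=x_k$, and let $I,J$ be these two intervals dilated by $x$. For large $k$,
\[
|A_k\cap I|+|B_k\cap J|\ge2wx(\rho+2\theta).
\]
Call an integer \emph{missing} if it lies in $I\cap(X+q\Z)$ but not in $A_k$, or in $J\cap(Y+q\Z)$ but not in $B_k$. Since $(|X|+|Y|)/q=\rho+1/q$, there are at most $2wx(1/q-2\theta)+O(q)$ missing integers.

Now let $n\equiv z+y\pmod q$ with $z\in X$, $y\in Y$, and let $|n-(t+s)x|\le\theta wx$. There are at least $(2-\theta)wx/q-1$ representations $n=n_1+n_2$ with $n_1\in I\cap(z+q\Z)$ and $n_2\in J\cap(y+q\Z)$. For large $k$ this exceeds the number of missing integers, so $n\in A_k+B_k$.

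Hence $A_k+B_k$ contains all elements of $X+Y+q\Z$ in an interval of length $2\theta wx_k$. For large $k$ this length exceeds $T(A_k,B_k,q)$, so (K2) holds and (i) is proved. It also follows that $d(t+s_j)\ge\theta w>0$. As this is true for infinitely many $j$, \eqref{eq:transl} gives $d(t)>0$.
\end{proof}

\section{Averaging over scales}\label{sec:scales}
Condition \eqref{eq:recurrent} is where logarithmic averaging enters: it holds at a typical scale. Regarding the rescaled set as a stationary process is an idea of Furstenberg \cite{Fu}.

\begin{lemma}\label{lm:scales}
Let $M_k\to\infty$ and $N_k/M_k\to\infty$, and let $T(A_k,B_k,q)=o(M_k)$ for every fixed $q$. Let $\mu_k$ be the law of $\omega(A_k,B_k,x)$ when $\log x$ is uniform on $[\log M_k,\log N_k]$. If $\mu_k\to\mu$ weakly, then the conclusion of Lemma \ref{lm:points} holds for $\mu$-almost every $(a,b,c,d)$.
\end{lemma}

\begin{proof}
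Every point of the support of $\mu$ is a limit, along a subsequence, of profiles $\omega(A_k,B_k,x_k)$ with $x_k\in[M_k,N_k]$. So it suffices to check \eqref{eq:recurrent} almost surely.

The map $(Sb)(t)=b(t/2)$ is weak-$*$ continuous and sends $B^x$ to $B^{x/2}$. Since $N_k/M_k\to\infty$, the law of $b$ under $\mu$ is $S$-invariant. The function $F(b)=\esssup b$ is Borel, being the supremum of the averages of $b$ over rational intervals. For each $i$ we have $F(S^ib)\le F(b)$, and the two sides have the same expectation. Hence they are equal almost surely. As $F(S^ib)$ is the essential supremum of $b$ on $(0,2^{-i})$, this is \eqref{eq:recurrent}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that the theorem fails for some $\eps>0$. For each $k\ge2$ take $\eta=1/k$ and $R=k$. There is then a pair $(A_k,B_k)$ for which the conclusion fails for arbitrarily large $M$. Choose such an $M=M_k$ with
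\[
M_k\ge k\max_{q\le k}T(A_k,B_k,q),
\]
and put $N_k=kM_k$. Passing to a subsequence, we may assume that $\mu_k\to\mu$ and $\kappa(A_k,B_k)\to\kappa$. By Lemma \ref{lm:scales}, for $\mu$-a.e.\ profile,
\begin{equation}\label{eq:pointwise}
a+b-c\le\kappa\,1_{\{d>0\}}\qquad\text{a.e.\ on }(0,1).
\end{equation}
Indeed, at a point of deficiency, item (i) of Lemma \ref{lm:points} forces $\kappa=1/q$.

For $\sigma>0$ let $\varphi_\sigma(y)=\min(1,\max(0,y/\sigma-1))$, and define
\[
\Psi_\sigma(a,b,c,d)=\max_{0\le u\le v\le1}\int_u^v\bigl(a+b-c-\kappa\,\varphi_\sigma\circ d\bigr).
\]
This function is continuous on $\Omega$, because weak-$*$ convergence of bounded functions implies uniform convergence of their primitives. By \eqref{eq:pointwise}, $\Psi_\sigma\to0$ almost surely as $\sigma\to0$. Fix $\sigma$ such that the closed set $Z=\{\Psi_\sigma\ge\eps/2\}$ has $\mu(Z)<\eps$. Then $\mu_k(Z)<\eps$ for large $k$.

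On the other hand, let $k$ be large, and let $x\in[M_k,N_k]$ violate \eqref{eq:local} for an interval containing the integers $u+1,\dots,v$. Suppose that $t\in(u/x,v/x]$ and $d^x(t)>\sigma$, and put $n=\lceil xt\rceil$. The interval $[n,(1+1/k)n]$ lies within distance $1+x/k<\sigma x$ of $xt$, so $n\in W_{1/k}$. Therefore
\[
\int_{u/x}^{v/x}\varphi_\sigma\circ d^x\le\frac{|W_{1/k}\cap[u+1,v]|}x,
\]
and the profile at $x$ satisfies $\Psi_\sigma\ge\eps-|\kappa(A_k,B_k)-\kappa|\ge\eps/2$. By the choice of $M_k$ this gives $\mu_k(Z)>\eps$, a contradiction.
\end{proof}

\section{A criterion for local deficiency}\label{sec:criterion}
In $\Delta(A,B)$ a loss at some scales may be hidden by a gain at others. For the losses themselves there is an exact criterion, which involves the sumset only through $A_q+B_q$. The upper logarithmic density of a set $E\subset[1,\infty)$ is $\limsup_N(\log N)^{-1}\int_{E\cap[1,N]}dx/x$.

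\begin{theorem}\label{criterion}
For non-empty sets $A,B$ of positive integers the following are equivalent.
\begin{itemize}
\item[(a)] There is $\gamma>0$ such that, for all $x$ in a set of positive upper logarithmic density, some interval $I\subset[1,x]$ satisfies
\[
|A\cap I|+|B\cap I|\ge|(A+B)\cap I|+\gamma x .
\]
\item[(b)] There are $q\ge1$ and $\gamma>0$ such that, for all $x$ in a set of positive upper logarithmic density, some interval $I\subset[1,x]$ satisfies
\[
|A\cap I|+|B\cap I|\ge\frac{|A_q+B_q|}q\,|I|+\gamma x .
\]
\end{itemize}
If they hold, then $(A,B)$ is a Kneser pair, and in {\rm(b)} one may take $q$ to be its modulus.
\end{theorem}

\begin{proof}
Since $|(A+B)\cap I|\le|A_q+B_q|\,|I|/q+q$, (b) implies (a).

Assume (a). For some $\lambda>0$ and some $N_k\to\infty$, the values of $x$ in (a) have logarithmic measure at least $2\lambda\log N_k$ in $[1,N_k]$. Apply Lemma \ref{lm:scales} to the constant sequence of pairs $(A,B)$, with $M_k=N_k^\lambda$, along a subsequence where $\mu_k\to\mu$. The closed set of profiles with $\max_{u\le v}\int_u^v(a+b-c)\ge\gamma$ has $\mu_k$-measure at least $\lambda$, so it has positive $\mu$-measure.

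For almost every profile in this set, $c<a+b$ on a set of positive measure. By Lemma \ref{lm:points}, $(A,B)$ is a Kneser pair of some modulus $q$, and on that set $a+b>\rho$ a.e., where $\rho=|A_q+B_q|/q$. By the Lebesgue differentiation theorem, $a+b-\rho$ has positive integral over some interval. So for some $\gamma'>0$ the open set of profiles with $\max_{u\le v}\int_u^v(a+b-\rho)>\gamma'$ has positive $\mu$-measure. Its $\mu_k$-measure is then bounded away from zero for large $k$. This is (b) with $\gamma'/2$ in place of $\gamma$.
\end{proof}

\begin{remark}
Every critical pair occurs in Theorem \ref{main}, and the constant $q$ cannot be increased. Let $X,Y$ be a critical pair in $\Z/q\Z$, let $\rho=|X+Y|/q$, and let $0<w<1$. Let $U$ be the set of positive integers $n$ for which the fractional part of $\sqrt{\log n}$ is less than $w$. It has logarithmic density $w$ and consists of $O(\sqrt{\log N})$ blocks up to $N$. Put
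\[
A=(X+q\Z)\cap U,\qquad B=(Y+q\Z)\cap U .
\]
Then $A+B\subset\bigcup_{n\in U}[n,2n]$. Adding fixed elements of $B$ to $A$ shows that $A+B$ contains all elements of $X+Y+q\Z$ in $U$, apart from boundedly many in each block. Hence $A$, $B$ and $A+B$ have logarithmic densities $w|X|/q$, $w|Y|/q$ and $w\rho$. So $\Delta(A,B)=w/q$, while $\du(W_\eta)=w$ for every $\eta>0$.

Unlike in Kneser's theorem, no description of the sets at all scales is possible. Take $w'>0$ with $w+w'<1$ and $w'\rho<w/q$. On the set where the fractional part of $\sqrt{\log n}$ lies in $[w,w+w')$, add arbitrary elements of $X+q\Z$ to $A$ and arbitrary elements of $Y+q\Z$ to $B$. The deficiency is still at least $w/q-w'\rho>0$.
\end{remark}

The proof uses compactness and gives no explicit value of $\eta$. It would be interesting to determine how the best $\eta$ in Theorem \ref{main} depends on $\eps$.

\end{document}
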